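\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\dM}{\mathrm d}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
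\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[The Ado-Iwasawa problem for compatible Lie algebras]{Faithful representations and the Ado-Iwasawa problem for compatible Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that the Ado-Iwasawa theorem holds for compatible Lie algebras exactly when the ground field has positive characteristic. In characteristic $p$, we prove that every finite dimensional compatible Lie algebra has a finite dimensional representation which is faithful on all members of the pencil at once. In characteristic $0$, we first use the cohomology of compatible Lie algebras to obtain the same conclusion for iterated abelian extensions, and in particular for nilpotent compatible Lie algebras. Then we prove that the $4$-dimensional compatible Lie algebra of a generic Zhukovsky-Volterra gyrostat has no faithful finite dimensional representation, and that there is no smaller counterexample. Finally, we construct a family of $7$-dimensional compatible Lie algebras which have such a representation if and only if the parameter is a rational number.
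\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two Lie brackets on a vector space are called compatible when all their linear combinations satisfy the Jacobi identity. A compatible Lie algebra is thus a pencil of Lie algebras, and on the dual space it is a linear bi-Hamiltonian structure in the sense of Magri (\cite{Mag}). Such pencils give rise to integrable tops and integrable models of chiral type. See \cite{GS,OS,Pan} for constructions and classification results.

A representation of a compatible Lie algebra is a representation of all members of the pencil on one vector space, depending linearly on the parameter (\cite{WB}). Liu, Sheng and Bai constructed a cohomology theory with coefficients in such representations and classified abelian extensions by it (\cite{LSB}). The associated enveloping algebra has the Poincar\'e-Birkhoff-Witt property by a theorem of Khoroshkin (\cite{Kh}), and it grows exponentially, as Gubarev showed (\cite{Gu}). Nilpotent compatible Lie algebras of small dimension were classified in \cite{LLL}. More recently, Garc\'ia-Mart\'inez, Ladra, Leite da Cunha and Lopes found that the theorems of Lie, Weyl and Levi all fail for compatible Lie algebras (\cite{GLLL}).

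The theorem of Ado and Iwasawa says that every finite dimensional Lie algebra is a Lie algebra of matrices (\cite{Ado,Iw}). As far as we know, it has not been decided whether the same is true of compatible Lie algebras. One can apply the classical theorem over the field of rational functions of the parameter, but this says nothing about the degree of the resulting matrices in the parameter. The whole difficulty is to make this degree equal to one.

In this paper, we solve this problem. \emph{Every finite dimensional compatible Lie algebra over $\K$ has a faithful finite dimensional representation if and only if $\K$ has positive characteristic.} In characteristic $p$ we prove more: the representation can be chosen faithful on every member of the pencil, including the degenerate ones (Theorem \ref{thm:p}). The proof starts, as Jacobson's proof of Iwasawa's theorem does (\cite[Chapter VI]{Ja}), from a quotient of an enveloping algebra by central $p$-polynomials. This quotient is a vector bundle on the projective line of parameters, but it is far from trivial, so it is not a representation in our sense. We show that it satisfies a semistability inequality as a module over itself, and we deduce that some nonzero module, free over it at each point, is a trivial bundle. For the passage from semistability to the vanishing of cohomology we borrow an idea of Faltings (\cite{Fa}), in the linear algebraic form given to it by \'Alvarez-C\'onsul and King (\cite{AK}). The habit of viewing a pencil as an object over the projective line goes back to Gelfand and Zakharevich (\cite{GZ}).

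In characteristic $0$, we obtain the same strong conclusion for all compatible Lie algebras built by successive abelian extensions (Theorem \ref{thm:zero}). The main step is to make every class in the second cohomology group of \cite{LSB} vanish in a larger finite dimensional representation. For ordinary Lie algebras, questions of this kind were studied by Hochschild (\cite{Ho}).

In general, however, Ado's theorem is false. The smallest counterexamples have dimension $4$, and one of them is classical: it is the bi-Hamiltonian structure of the Zhukovsky-Volterra gyrostat (Theorem \ref{thm:gyro}). There is also a counterexample on $\s\oplus\K$ for every nonzero semisimple Lie algebra $\s$ (Theorem \ref{thm:all}). It follows that there are compatible Lie algebras which cannot be embedded in any finite dimensional pencil defined by a Nijenhuis operator or by compatible associative products. The obstruction comes from the integrality of weights, and is similar in spirit to the difficulties met by Douady and Lazard in integrating families of Lie algebras (\cite{DL}). It is arithmetic in nature. We construct $7$-dimensional compatible Lie algebras $\g_\theta$, depending polynomially on $\theta\in\K$, which have a faithful representation exactly for $\theta\in\mathbb Q$ (Theorem \ref{thm:theta}). So no criterion by polynomial equations and inequations in the structure constants can exist, and the degree of a smallest faithful representation is unbounded already in dimension $7$.

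The plan is the following. Section \ref{sec:pre} fixes the notation for representations and abelian extensions. Section \ref{sec:p} treats positive characteristic. Section \ref{sec:zero} contains the positive results in characteristic $0$, and Section \ref{sec:counter} the counterexamples. The last three sections do not depend on each other.

Throughout, $\K$ is an algebraically closed field. Compatible Lie algebras are finite dimensional, and so are representations unless we say otherwise.

\section{Representations and abelian extensions}\label{sec:pre}

This section collects the definitions that we need from \cite{LSB,WB}.

\begin{defi}
A {\bf compatible Lie algebra} is a vector space $\g$ with two brackets $[-,-]$ and $\{-,-\}$ such that
$$[x,y]_k=k_1[x,y]+k_2\{x,y\}$$
is a Lie bracket for all $k=(k_1,k_2)\in\K^2$. We write $\g_k$ for the Lie algebra $(\g,[-,-]_k)$. A {\bf representation} of $\g$ on $V$ is a pair of linear maps $\rho,\mu:\g\to\gl(V)$ such that $\rho_k=k_1\rho+k_2\mu$ is a representation of $\g_k$ for all $k$.
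\end{defi}

These conditions are homogeneous polynomial identities in $k$. So they remain valid for $k\in L^2$, where $L$ is any extension field of $\K$; in that case $\g_k$ means the Lie algebra $L\otimes\g$ over $L$. It also suffices to check them for $k=(1,\lambda)$ with $\lambda$ an indeterminate. For this $k$ we write
$$\g_\lambda,\qquad [x,y]_\lambda=[x,y]+\lambda\{x,y\},\qquad \rho_\lambda=\rho+\lambda\mu.$$
Direct sums, duals, tensor products and symmetric powers of representations are given by the usual formulas, which are linear in $k$. Ideals, abelian ideals and the center $Z(\g)$ always refer to both brackets.

\begin{defi}
A representation $(V;\rho,\mu)$ is {\bf faithful} if $\ker\rho\cap\ker\mu=0$. It is {\bf strongly faithful} if $\rho_k$ is injective for every nonzero $k\in\K^2$.
\end{defi}

Our counterexamples concern the weaker notion, and our two existence theorems the stronger one. In the adjoint representation we have $\ker\rho\cap\ker\mu=Z(\g)$. Taking a direct sum with it gives the following fact.

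\begin{lem}\label{lem:center}
Suppose that $Z(\g)=\K z$ with $z\ne0$. Then $\g$ has a faithful representation if and only if $\rho_\lambda(z)\neq0$ in some representation of $\g$.
\end{lem}

The two standard sources of compatible Lie algebras always produce faithful representations.

\begin{pro}\label{pro:sources}
The following compatible Lie algebras, and hence all their subalgebras, have faithful representations:
\begin{itemize}
\item[\rm(i)] $(\g,\{-,-\}_N,\{-,-\})$, where $N$ is a Nijenhuis operator on a Lie algebra $(\g,\{-,-\})$ and $\{x,y\}_N=\{Nx,y\}+\{x,Ny\}-N\{x,y\}$;
\item[\rm(ii)] the commutator brackets of a pencil of associative products $x*_\lambda y=x*y+\lambda\,x\circ y$ on a finite dimensional space $\g$.
\end{itemize}
\end{pro}
\begin{proof}
In case (i), the Nijenhuis identity says that $N+\lambda$ is a homomorphism from $\g_\lambda$ to $(\g,\{-,-\})$. Compose it with a faithful representation of the latter Lie algebra. In case (ii), let $\g$ act on $\g\oplus\K$ by $\rho_\lambda(x)(y,c)=(x*_\lambda y+cx,0)$.
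\end{proof}

Let $(W;\rho,\mu)$ be a representation of $\g$, possibly infinite dimensional, and put $C^i=\Hom(\wedge^i\g,W)$. Let $\dM_1$ and $\dM_2$ be the Chevalley-Eilenberg differentials of the two Lie algebras with coefficients in $\rho$ and $\mu$ respectively. Then $\dM_\lambda=\dM_1+\lambda\dM_2$ is the Chevalley-Eilenberg differential of $\g_\lambda$. In the cohomology of \cite{LSB}, a pair $(\omega_1,\omega_2)\in C^2\oplus C^2$ is a {\bf $2$-cocycle} if $\omega_\lambda=\omega_1+\lambda\omega_2$ satisfies $\dM_\lambda\omega_\lambda=0$. It is a {\bf coboundary} if $\omega_\lambda=\dM_\lambda f$ for some $f\in C^1$ which does not depend on $\lambda$. The quotient space is denoted by $\cH^2(\g,W)$.

If $\fa$ is an abelian ideal of $\g$ and $\q=\g/\fa$, then $\fa$ is a representation of $\q$. A linear section identifies $\g$ with $\q\oplus\fa$, and the bracket becomes
\begin{equation}\label{eq:ext}
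[(x,u),(y,v)]_\lambda=\big([x,y]_\lambda,\ \rho_\lambda(x)v-\rho_\lambda(y)u+\omega_\lambda(x,y)\big)
\end{equation}
for a $2$-cocycle $(\omega_1,\omega_2)$ of $\q$ with coefficients in $\fa$.

\section{Faithful representations in positive characteristic}\label{sec:p}

In this section, $\K$ has characteristic $p>0$, and $\g\ne0$ is a compatible Lie algebra with basis $x_1,\dots,x_n$. We first construct a finite graded algebra over a polynomial ring in two variables. Then we prove an expansion property of its subspaces, and use it to construct the representation.

\subsection{A finite quotient of the enveloping algebra}

Let $S=\K[t_1,t_2]$ with its standard grading. The bracket $t_1[-,-]+t_2\{-,-\}$ makes $S\otimes\g$ a Lie algebra over $S$. Let $U$ be its enveloping algebra over $S$. The defining relations of $U$ are homogeneous if we put $\deg x_i=1$, so $U$ is graded. It is also filtered by the $S$-submodules $U^{\le j}$ spanned by the products of at most $j$ of the $x_i$. We call this the length filtration. For $a\in\mathbb N^n$, write $x^a=x_1^{a_1}\cdots x_n^{a_n}$ and $|a|=\sum a_i$.

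\begin{lem}\label{lem:A}
There are integers $q_1,\dots,q_n\geq 2$ and a graded quotient algebra $A$ of $U$ with the following properties. The monomials $x^a$ with $0\le a_i<q_i$ form an $S$-basis of $A$. The associated graded algebra of $A$ for the length filtration is $S\otimes B$, where
$$B=\K[\xi_1,\dots,\xi_n]/(\xi_1^{q_1},\dots,\xi_n^{q_n})$$
and $\xi_i$ is the symbol of $x_i$.
\end{lem}
\begin{proof}
Since $S$ is noetherian, the $S$-submodule of $\End_S(S\otimes\g)$ spanned by the operators $(\ad\,x_i)^{p^j}$, $j\geq0$, is finitely generated. So for some power $q_i\ge p$ of $p$ there is a relation
$$(\ad\,x_i)^{q_i}=\sum_{p^j<q_i}c_{ij}(\ad\,x_i)^{p^j},\qquad c_{ij}\in S.$$
The matrix entries of $(\ad\,x_i)^m$ are homogeneous of degree $m$, so we may take $c_{ij}$ homogeneous of degree $q_i-p^j$. In an associative algebra of characteristic $p$ we have $\ad(u^p)=(\ad\,u)^p$. Hence
$$z_i=x_i^{q_i}-\sum_{p^j<q_i}c_{ij}x_i^{p^j}$$
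is a homogeneous central element of $U$, with symbol $\xi_i^{q_i}$. By the Poincar\'e-Birkhoff-Witt theorem for the free $S$-module $S\otimes \g$, the products $z^bx^a$ with $b\in\mathbb N^n$, $0\le a_i<q_i$ and $\sum b_iq_i+|a|\le j$ form an $S$-basis of $U^{\le j}$. The ideal generated by the $z_i$ is spanned by the products with $b\neq0$. So $A=U/(z_1,\dots,z_n)$ has the required properties.
\end{proof}

We write $A_m$, $S_m$ and $B_m$ for the homogeneous components, and $A^{\le j}$ for the length filtration. Put
$$R=\prod_i q_i,\qquad D=\sum_i(q_i-1),\qquad \sigma(m)=m+1-\frac D2.$$
The monomial basis of $A$ has $R$ elements, of degrees at most $D$ and of average degree $D/2$. Therefore
\begin{equation}\label{eq:hilb}
\dim A_m=R\,\sigma(m),\qquad A_{m+1}=S_1A_m,\qquad\forall~m\ge D.
\end{equation}

\subsection{Expansion of subspaces}

The next lemma is the semistability inequality mentioned in the introduction.

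\begin{lem}\label{lem:ideal}
Let $L$ be an extension field of $\K$ and $I$ a homogeneous ideal of $L\otimes B$. Put $r_j=\dim_L I_j$ and $r=\sum r_j$. Then $\sum_j jr_j\ge rD/2$.
\end{lem}
\begin{proof}
Passing to the initial ideal for a monomial order does not change the numbers $r_j$. So we may assume that $I$ is spanned by monomials $\xi^a$. Their exponents form a subset of the box $\prod_i\{0,\dots,q_i-1\}$ which meets every line in the $i$-th direction in a final segment. The average of $a_i$ on each nonempty such segment is at least $(q_i-1)/2$. So the same holds on the whole subset, and we sum over $i$.
\end{proof}

\begin{pro}\label{pro:expand}
Let $e=3RD(D+1)$. Then for every subspace $X\subset A_D$ we have
\begin{equation}\label{eq:expand}
\frac{\dim A_eX}{\dim A_{D+e}}\ge\frac{\dim X}{\dim A_D}.
\end{equation}
\end{pro}
\begin{proof}
We may assume that $X\ne0$. Let $M=AX$ be the graded left ideal generated by $X$, so that $M_{D+e}=A_eX$. Let $r\le R$ be the rank of $M$ over $S$, and $L$ the fraction field of $S$. The associated graded space $I$ of $L\otimes_SM$, for the filtration induced by the length filtration, is a homogeneous ideal of $L\otimes B$ of dimension $r$. Put $r_j=\dim_LI_j$.

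For $0\le j\le D$, let $X_j$ be the image of $X\cap A^{\le j}$ in
$$(A^{\le j}/A^{\le j-1})_D=S_{D-j}\otimes B_j.$$
Then $X_j\subset I_j$ and $\dim X=\sum_j\dim X_j$. Choose $r_j$ of the monomial coordinates on $L\otimes B_j$ such that the projection $\pi_j$ onto these coordinates is injective on $I_j$. It embeds $X_j$ into $(S_{D-j})^{r_j}$. By Lemma \ref{lem:ideal},
\begin{equation}\label{eq:upper}
\dim X\le\sum_jr_j(D-j+1)\le r\,\sigma(D).
\end{equation}

Suppose first that $\dim X=r\sigma(D)$. Then $\pi_j(X_j)=(S_{D-j})^{r_j}$ for all $j$, and $\sum jr_j=rD/2$. Since $\pi_j$ is $S$-linear, $\pi_j(S_eX_j)=(S_{D-j+e})^{r_j}$. The image of $S_eX\cap A^{\le j}$ in $S\otimes B_j$ contains $S_eX_j$, so
$$\dim A_eX\ge\dim S_eX\ge\sum_jr_j(D-j+e+1)=r\,\sigma(D+e).$$
By \eqref{eq:hilb}, the left hand side of \eqref{eq:expand} is at least $r/R$, and the right hand side equals $r/R$.

Otherwise $\dim X\le r\sigma(D)-\frac12$, because $2\sigma(D)$ is an integer. The $S$-module $M$ is generated by the subspaces $x^aX$ with $|a|\le D$. So it contains $r$ homogeneous elements of degree at most $2D$ which are linearly independent over $S$. Hence
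$$\dim A_eX\ge r(e-D+1)=r\Big(\sigma(D+e)-\frac{3D}2\Big).$$
By the choice of $e$ we have $\sigma(D+e)\ge3RD\,\sigma(D)$. Thus
$$\frac{\dim A_eX}{\sigma(D+e)}\ge r-\frac{3RD}{2\sigma(D+e)}\ge r-\frac1{2\sigma(D)}\ge\frac{\dim X}{\sigma(D)},$$
which is \eqref{eq:expand}.
\end{proof}

\subsection{Construction of the representation}

We use the following known analogue of Hall's marriage theorem. It is valid in every characteristic, and rests on the description of semi-invariants of quivers in \cite{DW,DZ}. See \cite[Section 1]{IQS} for this formulation and a constructive version.

\begin{thm}{\rm(\cite{DW,DZ,IQS})}\label{thm:hall}
Let $X$ and $Y$ be vector spaces of the same finite dimension over $\K$, and $\cB\subset\Hom(X,Y)$ a subspace. Suppose that $\dim\cB X'\ge\dim X'$ for every subspace $X'\subset X$. Then for some $d\ge1$, there is a $d\times d$ matrix with entries in $\cB$ which defines a bijection $X^d\to Y^d$.
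\end{thm}

\begin{cor}\label{cor:hall}
Let $X$ and $Y$ be nonzero finite dimensional vector spaces, and $\cB\subset\Hom(X,Y)$ a subspace. Suppose that $\dim\cB X'/\dim Y\ge\dim X'/\dim X$ for every subspace $X'\subset X$. Then for some $a,b\ge1$, there is a $b\times a$ matrix with entries in $\cB$ which defines a bijection $X^a\to Y^b$.
\end{cor}
\begin{proof}
Put $l=\dim X$ and $m=\dim Y$, and consider the space $\cB'=\cB\otimes\Hom(\K^m,\K^l)$ of maps $X\otimes\K^m\to Y\otimes\K^l$. Given a subspace $X''\subset X\otimes\K^m$, let $X'\subset X$ be the smallest subspace with $X''\subset X'\otimes\K^m$. Then $\cB'X''=\cB X'\otimes\K^l$, whose dimension is at least $m\dim X'\ge\dim X''$. So Theorem \ref{thm:hall} applies to $\cB'$.
\end{proof}

We can now prove the compatible version of Iwasawa's theorem.

\begin{thm}\label{thm:p}
Over an algebraically closed field of positive characteristic, every compatible Lie algebra has a strongly faithful representation.
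\end{thm}
\begin{proof}
By Proposition \ref{pro:expand}, Corollary \ref{cor:hall} applies to the left multiplications $A_D\to A_{D+e}$ by elements of $A_e$. We obtain a $b\times a$ matrix $\Theta$ with entries in $A_e$ such that the homomorphism of right $A$-modules
$$\Theta:A^a\longrightarrow A^b$$
maps $(A_D)^a$ bijectively onto $(A_{D+e})^b$. In particular $a\sigma(D)=b\sigma(D+e)$, so $a>b$. By \eqref{eq:hilb}, $\Theta$ maps $(A_m)^a$ onto $(A_{m+e})^b$ for every $m\ge D$.

Let $P=\ker\Theta$. This is a graded right $A$-module, and by \eqref{eq:hilb},
\begin{equation}\label{eq:hilbP}
\dim P_{D+j}=R\big(a\sigma(D+j)-b\sigma(D+e+j)\big)=R(a-b)j,\qquad\forall~j\ge0.
\end{equation}
Since $S$ has global dimension $2$, the kernel $P$ of a graded map of finite free $S$-modules is a graded free $S$-module. As $P_D=0$, it vanishes in all degrees at most $D$. So \eqref{eq:hilbP} shows that all its basis elements have degree $D+1$. In other words,
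$$P=S\otimes V,\qquad V=P_{D+1}.$$
For $x\in\g$ and $v\in V$, the product $vx$ lies in $P_{D+2}=t_1V\oplus t_2V$. Define $\rho,\mu:\g\to\gl(V)$ by
$$-vx=t_1\,\rho(x)v+t_2\,\mu(x)v.$$
The negative of right multiplication is an $S$-linear representation of the Lie algebra $S\otimes\g$ on $S\otimes V$. Specializing $(t_1,t_2)$ to $k$ shows that $(V;\rho,\mu)$ is a representation of $\g$.

Let $k\ne0$, put $\fm=(t_1-k_1,t_2-k_2)$, and let $A(k)=A/\fm A$. The cokernel of $\Theta$ is graded and finite dimensional, so its localization at $\fm$ is zero. Thus
$$0\longrightarrow P_\fm\longrightarrow A_\fm^a\longrightarrow A_\fm^b\longrightarrow0$$
is an exact sequence of right $A_\fm$-modules, and it splits. Reducing modulo $\fm$, we get $V\oplus A(k)^b\cong A(k)^a$ as right $A(k)$-modules. By the Krull-Schmidt theorem, $V\cong A(k)^{a-b}$ is a nonzero free module. The elements $x_1,\dots,x_n$ are linearly independent in $A(k)$ by Lemma \ref{lem:A}. Therefore $\rho_k$ is injective.
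\end{proof}

\begin{rmk}
The theorem holds over any field of positive characteristic. A representation over the algebraic closure is defined over a finite extension, and one restricts scalars.
\end{rmk}

\section{Iterated abelian extensions in characteristic zero}\label{sec:zero}

From now on $\K$ has characteristic $0$. In this section, we give a vanishing criterion for $\cH^2$, and use it to construct strongly faithful representations one abelian extension at a time.

\subsection{A vanishing criterion for the second cohomology group}

\begin{pro}\label{pro:vanish}
Let $W$ be a representation of $\g$, possibly infinite dimensional. Suppose that for every extension field $L$ of $\K$ and every nonzero $k\in L^2$, we have
$$H^1(\g_k,L\otimes W)=H^2(\g_k,L\otimes W)=0.$$
Then $\cH^2(\g,W)=0$.
\end{pro}
\begin{proof}
Let $H^i_+$ be the cohomology of the complex of free $\K[\lambda]$-modules $(C^*[\lambda],\dM_\lambda)$. The hypothesis for $L=\K(\lambda)$ shows that $H^1_+$ and $H^2_+$ are torsion modules. For $c\in\K$, the kernel of multiplication by $\lambda-c$ on $H^2_+$ is a quotient of $H^1(\g_{(1,c)},W)=0$. Hence $H^2_+=0$. In the same way, the complex $(C^*[\lambda^{-1}],\lambda^{-1}\dM_1+\dM_2)$ has no cohomology in degree $2$.

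Let $(\omega_1,\omega_2)$ be a $2$-cocycle. Applying these two statements to $\omega_\lambda$ and $\lambda^{-1}\omega_\lambda$, we find $f_+\in C^1[\lambda]$ and $f_-\in C^1[\lambda^{-1}]$ with
$$\dM_\lambda f_+=\omega_\lambda=\dM_\lambda f_-.$$
So $f_+-f_-$ is a cocycle of the complex $C^*[\lambda,\lambda^{-1}]$, whose first cohomology is the localization of $H^1_+$ at the powers of $\lambda$. A torsion $\K[\lambda]$-module maps onto this localization, as one sees from its primary decomposition. Therefore
$$f_+-f_-=u+\dM_\lambda(w_++w_-),$$
where $u\in C^1[\lambda]$ is a cocycle, $w_+\in W[\lambda]$ and $w_-\in\lambda^{-1}W[\lambda^{-1}]$. The element
$$f=f_+-u-\dM_\lambda w_+=f_-+\dM_\lambda w_-$$
belongs to $C^1[\lambda]\cap C^1[\lambda^{-1}]=C^1$, and $\dM_\lambda f=\omega_\lambda$.
\end{proof}

A representation or module is {\bf locally finite} if it is a union of finite dimensional subrepresentations or submodules. This property passes to submodules and tensor products.

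\begin{defi}
A {\bf resolving representation} of $\g$ is a locally finite representation $(\mathcal R;\rho,\mu)$ with the following two properties:
\begin{itemize}
\item[\rm(i)] it contains a nonzero vector $1$ annihilated by $\rho(\g)$ and $\mu(\g)$;
\item[\rm(ii)] $H^i(\g_k,\mathcal R\otimes M)=0$ for all $i>0$, all extension fields $L$ of $\K$, all nonzero $k\in L^2$ and all locally finite $\g_k$-modules $M$ over $L$.
\end{itemize}
\end{defi}

\begin{cor}\label{cor:efface}
Suppose that $\g$ has a resolving representation. Then every $2$-cocycle of $\g$ with coefficients in a finite dimensional representation $V$ becomes a coboundary in some finite dimensional representation $T\supset V$.
\end{cor}
\begin{proof}
Embed $V$ into $\mathcal R\otimes V$ as $1\otimes V$. By Proposition \ref{pro:vanish}, the cocycle is the coboundary of some $f:\g\to\mathcal R\otimes V$. By local finiteness, $V$ and $f(\g)$ lie in a finite dimensional subrepresentation $T$.
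\end{proof}

\subsection{Ado's theorem for iterated abelian extensions}

\begin{lem}\label{lem:poincare}
Let $\fa$ be an abelian Lie algebra with basis $u_1,\dots,u_r$ over a field $L$ of characteristic $0$. Let $u_i$ act on $L[s_1,\dots,s_m]$, $m\ge r$, as $\partial/\partial s_i$. Then for every locally finite $\fa$-module $M$,
$$H^j(\fa,L[s_1,\dots,s_m]\otimes M)=0,\qquad\forall~j>0.$$
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Write $M=M_0\oplus M_1$, where $u_1$ is locally nilpotent on $M_0$ and invertible on $M_1$. The element $u_1$ acts on $M[s_1]$ as $\partial+u_1$, where $\partial=\partial/\partial s_1$. On $M_0[s_1]$ this operator equals $e^{-s_1u_1}\,\partial\, e^{s_1u_1}$, so it is surjective. On $M_1[s_1]$ it is invertible, because $\partial$ is locally nilpotent. Its kernel $M'\subset M[s_1]$ is a locally finite module over $\fa/Lu_1$. By the Hochschild-Serre spectral sequence, the cohomology in question is $H^j(\fa/Lu_1,L[s_2,\dots,s_m]\otimes M')$, and the induction hypothesis applies.
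\end{proof}

\begin{pro}\label{pro:step}
Let $\fa$ be an abelian ideal of $\g$, and suppose that $\q=\g/\fa$ has a resolving representation $\mathcal R$. Then we have the following conclusions.
\begin{itemize}
\item[\rm(1)] There is a finite dimensional representation $E$ of $\g$ on which $\fa\subset\g_k$ acts faithfully for every $k\neq0$.
\item[\rm(2)] $\g$ has a resolving representation.
\end{itemize}
\end{pro}
\begin{proof}
(1) Write $\g=\q\oplus\fa$ as in \eqref{eq:ext}. By Corollary \ref{cor:efface}, there are a finite dimensional representation $T\supset\fa$ of $\q$ and a map $f:\q\to T$ with $\omega_\lambda=\dM_\lambda f$. Regard $T$ as a representation of $\g$, and denote the action of $\g_k$ on it by $\tau_k$. Define $F:\g\to T$ by $F(x,u)=f(x)+u$. By \eqref{eq:ext},
$$F([x,y]_k)=\tau_k(x)F(y)-\tau_k(y)F(x),\qquad\forall~x,y\in\g.$$
Hence the formula
$$\rho_k(x)(v_1,v_2,c)=\big(\tau_k(x)v_1+ck_1F(x),\ \tau_k(x)v_2+ck_2F(x),\ 0\big)$$
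defines a representation of $\g_k$ on $E=T\oplus T\oplus\K$. It is linear in $k$, since $F$ does not depend on $k$. For $u\in\fa$ we have
\begin{equation}\label{eq:translate}
\rho_k(u)(v_1,v_2,c)=(ck_1u,\ ck_2u,\ 0),
\end{equation}
which proves (1).

(2) The last coordinate $c\in E^*$ is invariant. So $\g$ acts by derivations on $\cP=\mathrm{Sym}(E^*)/(c-1)$, the algebra of polynomial functions on $T\oplus T$. This representation is locally finite and annihilates $1$. We claim that $\mathcal R\otimes\cP$, with the vector $1\otimes1$, is resolving for $\g$.

Let $L$, $k$ and $M$ be as in the definition. By \eqref{eq:translate}, an element $u\in\fa$ acts on $L\otimes\cP$ as the derivative along the constant vector $-(k_1u,k_2u)$. As $k\neq0$, this vector depends injectively on $u\in L\otimes\fa$. So Lemma \ref{lem:poincare} applies in suitable linear coordinates. Since $\fa$ acts trivially on $\mathcal R$, we obtain
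$$H^j(L\otimes\fa,\mathcal R\otimes\cP\otimes M)=\mathcal R\otimes H^j(L\otimes\fa,\cP\otimes M)=0,\qquad\forall~j>0.$$
The Hochschild-Serre spectral sequence now gives
$$H^i(\g_k,\mathcal R\otimes\cP\otimes M)=H^i\big(\q_k,\mathcal R\otimes(\cP\otimes M)^\fa\big).$$
This vanishes for $i>0$, because $(\cP\otimes M)^\fa$ is a locally finite $\q_k$-module.
\end{proof}

\begin{defi}
A compatible Lie algebra $\g$ is an {\bf iterated abelian extension} if there is a chain $0=\g^0\subset\g^1\subset\dots\subset\g^m=\g$ of ideals of $\g$ with all quotients $\g^i/\g^{i-1}$ abelian.
\end{defi}

Every nilpotent compatible Lie algebra is of this form, by its lower central series.

\begin{thm}\label{thm:zero}
In characteristic $0$, every iterated abelian extension has a strongly faithful representation.
\end{thm}
\begin{proof}
We prove by induction on $m$ that $\g$ has both a resolving representation and a strongly faithful one. For $\g=0$, the trivial representation $\K$ serves both purposes. In general, apply Proposition \ref{pro:step} to $\fa=\g^1$. It gives a resolving representation of $\g$, and the direct sum of $E$ with a strongly faithful representation of $\g/\fa$ is strongly faithful for $\g$.
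\end{proof}

\begin{cor}\label{cor:three}
Every compatible Lie algebra of dimension at most $3$ has a faithful representation.
\end{cor}
\begin{proof}
By Theorem \ref{thm:zero} and the adjoint representation, we may assume that $\g$ is not abelian and $Z(\g)\ne0$. Then $\g$ has a basis $x,y,z$ with $Z(\g)=\K z$. All brackets lie in the ideal $\g'$ spanned by $[x,y]$ and $\{x,y\}$. If $z\notin\g'$, choose a linear form $\psi$ with $\psi(\g')=0$ and $\psi(z)=1$. Then $(\K;\psi,0)$ is a representation, and Lemma \ref{lem:center} applies. If $z\in\g'$, then $\dim\g'/\K z\le1$, and Theorem \ref{thm:zero} applies to the chain $0\subset\K z\subset\g'\subset\g$.
\end{proof}

\begin{rmk}
In \cite{GLLL}, solvability is defined by the derived series, each term of which is only required to be an ideal of the preceding one. Our proof needs ideals of $\g$ itself. We do not know whether every compatible Lie algebra which is solvable in that sense has a faithful representation in characteristic $0$.
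\end{rmk}

\section{Counterexamples in characteristic zero}\label{sec:counter}

In this section, we study central extensions of pencils with a semisimple generic member. Such an extension splits over $\K(\lambda)$, and we show that the poles of the splitting can force the center to act by zero.

\subsection{Central extensions and poles}\label{sec:poles}

Let $\q$ be a compatible Lie algebra such that $\q_\lambda$ is semisimple over $\K(\lambda)$. Let $\chi:\q_\lambda\to\K(\lambda)$ be a $\K(\lambda)$-linear form such that $\chi([x,y]_\lambda)$ is a polynomial of degree at most $1$ for all $x,y\in\q$. Then we obtain a compatible Lie algebra $\g=\q\oplus\K z$, in which $z$ is central and the bracket of $x,y\in\q$ is
\begin{equation}\label{eq:central}
[x,y]_\lambda+\chi([x,y]_\lambda)\,z.
\end{equation}
Indeed, the map $x\mapsto x+\chi(x)z$ identifies $\g_\lambda$ with the direct sum of $\q_\lambda$ and a one-dimensional center. A point $c\in\K$ is a {\bf pole} of $\chi$ if it is a pole of $\chi(x)$ for some $x\in\q$.

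Let $(V;\rho,\mu)$ be a representation of $\g$ of dimension $N$, and put
$$Z=\rho_\lambda(z)=\rho(z)+\lambda\mu(z).$$
Then $\varrho(x)=\rho_\lambda(x)+\chi(x)Z$ is a representation of $\q_\lambda$ on $\K(\lambda)\otimes V$ which commutes with $Z$, and
\begin{equation}\label{eq:jordan}
\rho_\lambda(x)=\varrho(x)-\chi(x)Z,\qquad\forall~x\in\q.
\end{equation}
Since $Z$ has degree at most $1$ in $\lambda$, it is zero as soon as it vanishes at two points.

\begin{lem}\label{lem:nilp}
If $\chi$ has two distinct poles, then $Z$ is nilpotent.
\end{lem}
\begin{proof}
Let $\zeta$ be an eigenvalue of $Z$ in an algebraic closure of $\K(\lambda)$, with generalized eigenspace $V_\zeta$. This space is stable under $\varrho(x)$ and $\rho_\lambda(x)$, and $\varrho(x)$ has trace zero on it because $\q_\lambda$ is semisimple. By \eqref{eq:jordan},
$$\chi(x)\zeta=-\frac{\tr(\rho_\lambda(x)|_{V_\zeta})}{\dim V_\zeta},\qquad\forall~x\in\q.$$
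The eigenvalues of a polynomial matrix are integral over $\K[\lambda]$. So $\zeta$ and all $\chi(x)\zeta$ are integral.

Let $c_1\ne c_2$ be poles of $\chi$, and put $\pi=(\lambda-c_1)(\lambda-c_2)$. The $\K[\lambda]$-module generated by $1$ and the $\chi(x)$ contains $1/\pi$. Hence $\zeta/\pi$ is integral for every $\zeta$, and the coefficients of the characteristic polynomial of $Z/\pi$ lie in $\K[\lambda]$. But the entries of $Z/\pi$ vanish at $\lambda=\infty$. So all these coefficients, apart from the leading one, are zero.
\end{proof}

The second lemma is local. It says that a Jordan decomposition has no pole where the distinct eigenvalues stay apart.

\begin{lem}\label{lem:local}
Let $\cO=\K[[t]]$ and let $u\in\cO$ be a unit. Suppose that $X\in\Mat_N(\cO)$ is the sum of two commuting matrices $X_s,X_n\in\Mat_N(\K((t)))$, where $X_n$ is nilpotent and $X_s$ is diagonalizable with eigenvalues in $\K u$. Then the spectral projections of $X_s$ belong to $\Mat_N(\cO)$, and hence so do $X_s$ and $X_n$.
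\end{lem}
\begin{proof}
The characteristic polynomial of $X$ is $\prod_i(\xi-c_iu)^{m_i}$ with distinct $c_i\in\K$. Its factors are pairwise comaximal in $\cO[\xi]$, since $(c_i-c_j)u$ is a unit for $i\neq j$. By the Chinese remainder theorem, the projections onto the generalized eigenspaces of $X$ are polynomials in $X$ with coefficients in $\cO$. These are the spectral projections of $X_s$.
\end{proof}

\subsection{The Zhukovsky-Volterra gyrostat}

Let $a_1,a_2,a_3\in\K$ be distinct, and let $b_1,b_2,b_3\in\K$. Let $\g(a,b)$ have basis $e_1,e_2,e_3,z$, with $z$ central and
\begin{equation}\label{eq:gyro}
[e_i,e_j]=-a_le_l+b_lz,\qquad\{e_i,e_j\}=e_l
\end{equation}
for all cyclic permutations $(i,j,l)$ of $(1,2,3)$. The Jacobi identity is immediate for every combination of the two brackets. On the hyperplane $z=1$ of the dual space, these brackets give the bi-Hamiltonian structure of the Zhukovsky-Volterra gyrostat, with $b$ the gyrostatic term. See \cite[Section 2.2]{MS}.

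\begin{thm}\label{thm:gyro}
In characteristic $0$, the compatible Lie algebra $\g(a,b)$ has a faithful representation if and only if at most one of $b_1,b_2,b_3$ is nonzero.
\end{thm}
\begin{proof}
The center is $\K z$. Put $u_l=\lambda-a_l$. Then $\g(a,b)$ has the form \eqref{eq:central}, where $[e_i,e_j]_\lambda=u_le_l$ in $\q_\lambda$ and $\chi(e_l)=b_l/u_l$.

Suppose that $b_i=b_j=0$. Then $\rho_\lambda(e_l)=-b_l$, $\rho_\lambda(e_i)=\rho_\lambda(e_j)=0$ and $\rho_\lambda(z)=u_l$ define a one-dimensional representation, and Lemma \ref{lem:center} applies.

Now suppose that two of the $b_l$ are nonzero, and take any representation. By Lemma \ref{lem:nilp}, $Z$ is nilpotent. Fix $l$ with $b_l\ne0$, and work over $\K((t))$ with $t=u_l$. The elements $u_i$ and $u_j$ are units of $\cO=\K[[t]]$, so there is a unit $w\in\cO$ with $w^2=-u_iu_j$. The vectors $e_\pm=u_je_j\pm we_i$ satisfy
$$[e_l,e_\pm]_\lambda=\pm w\,e_\pm,\qquad[e_+,e_-]_\lambda=2wu_ju_l\,e_l.$$
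Thus $2e_l/w$ is the neutral element of an $\sltwo$-triple, and $\varrho(e_l)$ is diagonalizable with eigenvalues in $\frac12\mathbb Zw$. Apply Lemma \ref{lem:local} to
$$\rho_\lambda(e_l)=\varrho(e_l)-\frac{b_l}{t}Z.$$
It shows that $Z/t$ is regular, that is, $Z$ vanishes at $\lambda=a_l$. This happens for two values of $l$, so $Z=0$ and the representation is not faithful.
\end{proof}

By Corollary \ref{cor:three}, the dimension $4$ is the smallest possible. Combining the theorem with Proposition \ref{pro:sources}, we get the following consequence.

\begin{cor}
If two of the $b_l$ are nonzero, then $\g(a,b)$ is not a subalgebra of any finite dimensional compatible Lie algebra defined by a Nijenhuis operator or by a pencil of associative products.
\end{cor}

\subsection{Counterexamples from pairs of subalgebras}

Let $(\s,\{-,-\})$ be a semisimple Lie algebra which is the direct sum, as a vector space, of two subalgebras $\fa$ and $\fb$. It is well known that the projection $P$ onto $\fa$ along $\fb$ is a Nijenhuis operator; see \cite{GS,Pan} for pencils of this kind. Explicitly,
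$$\{x,y\}_P=\begin{cases}\{x,y\},&x,y\in\fa,\\(1-P)\{x,y\},&x\in\fa,~y\in\fb,\\0,&x,y\in\fb.\end{cases}$$
Let $\q=(\s,\{-,-\}_P,\{-,-\})$. Then $\lambda+P$ is an isomorphism from $\q_\lambda$ onto $\K(\lambda)\otimes\s$. Let $\alpha,\beta\in\s^*$ satisfy
\begin{equation}\label{eq:ab}
\alpha(\{x,y\}_P)=0,\qquad\beta(\{x,y\}_P-\{x,y\})=0,\qquad\forall~x,y\in\s.
\end{equation}
For example, $\alpha$ may be a character of $\fa$ extended by zero on $\fb$, and $\beta$ may be a character of $\fb$ extended by zero on $\fa$. Put
$$\chi=\frac\alpha\lambda+\frac\beta{\lambda+1}.$$
By \eqref{eq:ab}, $\chi([x,y]_\lambda)=(\alpha+\beta)(\{x,y\})$ is constant. So Subsection \ref{sec:poles} gives a compatible Lie algebra $\g=\s\oplus\K z$ with center $\K z$, whose first bracket is
\begin{equation}\label{eq:pair}
[x,y]=\{x,y\}_P+(\alpha+\beta)(\{x,y\})\,z,\qquad\forall~x,y\in\s,
\end{equation}
and whose second bracket is that of the Lie algebra $\s\oplus\K$. For any representation of $\g$, the map $\tau=\varrho\circ(\lambda+P)^{-1}$ is a representation of $\s$ over $\K(\lambda)$ which commutes with $Z$. Equation \eqref{eq:jordan} becomes
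\begin{equation}\label{eq:jordan2}
\rho_\lambda(x)=\begin{cases}(\lambda+1)\,\tau(x)-\chi(x)Z,&x\in\fa,\\\lambda\,\tau(x)-\chi(x)Z,&x\in\fb.\end{cases}
\end{equation}
If $x\in\s$ is semisimple, then $\tau(x)$ is diagonalizable with eigenvalues in $\K$.

\begin{thm}\label{thm:all}
Let $\s$ be a nonzero semisimple Lie algebra in characteristic $0$. Then the Lie algebra $\s\oplus\K$ has a compatible bracket such that the resulting compatible Lie algebra has no faithful representation.
\end{thm}
\begin{proof}
For $\s=\sltwo$ this is Theorem \ref{thm:gyro}. Otherwise, take a triangular decomposition $\s=\fn_-\oplus\ft\oplus\fn_+$ and write $\ft=\ft_1\oplus\ft_2$ with both summands nonzero. Put $\fa=\ft_1\oplus\fn_+$ and $\fb=\ft_2\oplus\fn_-$. Choose $x\in\ft_1$, $y\in\ft_2$ and characters $\alpha$ of $\fa$ and $\beta$ of $\fb$ with $\alpha(x)=\beta(y)=1$, and extend them by zero as above. In any representation, $Z$ is nilpotent by Lemma \ref{lem:nilp}, and \eqref{eq:jordan2} gives
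$$\rho_\lambda(x)=(\lambda+1)\,\tau(x)-\frac Z\lambda,\qquad\rho_\lambda(y)=\lambda\,\tau(y)-\frac Z{\lambda+1}.$$
By Lemma \ref{lem:local}, $Z$ vanishes at $\lambda=0$ and at $\lambda=-1$. Hence $Z=0$.
\end{proof}

\subsection{An arithmetic family}

Let $\s=\sltwo\oplus\sltwo$, with standard bases $e_i,h_i,f_i$ of the two summands. In the first summand, put $y=e_1+f_1$ and $n=h_1-e_1+f_1$. Then $y$ is semisimple and $\{y,n\}=2n$. For $\theta\in\K$, put
$$h=h_1+\theta h_2,\qquad\fa=\K h,\qquad\fb=(\K y\oplus\K n)\oplus\sltwo.$$
These are complementary subalgebras of $\s$. Let $\beta$ be the character of $\fb$ with $\beta(y)=1$, extended by zero on $\fa$. Let $\alpha$ vanish on all $e_i$ and $f_i$, with
$$\alpha(h_1)=-\theta,\qquad\alpha(h_2)=1.$$
Then $\alpha$ vanishes on $h$ and on $\{h,\s\}$, so \eqref{eq:ab} holds. We denote by $\g_\theta$ the $7$-dimensional compatible Lie algebra given by \eqref{eq:pair}. Its structure constants are polynomials in $\theta$.

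\begin{thm}\label{thm:theta}
In characteristic $0$, the compatible Lie algebra $\g_\theta$ has a faithful representation if and only if $\theta\in\mathbb Q$. If $\theta=r/s$ in lowest terms with $s>0$, then every faithful representation has dimension at least $1+\frac12\max(|r|,s)$.
\end{thm}
\begin{proof}
Take a faithful representation of dimension $N$, so that $Z\ne0$. By Lemma \ref{lem:nilp}, $Z$ is nilpotent. By \eqref{eq:jordan2},
$$\rho_\lambda(y)=\lambda\,\tau(y)-\frac Z{\lambda+1},\qquad\rho_\lambda(h)=(\lambda+1)\,\tau(h),\qquad\rho_\lambda(h_2)=\lambda\,\tau(h_2)-\frac Z\lambda.$$
The first equation and Lemma \ref{lem:local} show that $Z$ vanishes at $\lambda=-1$. The second equation and the same lemma show that the spectral projections of $\tau(h)$ are regular at $\lambda=0$.

The operators $\tau(h_1)$ and $\tau(h_2)$ are simultaneously diagonalizable, and their weights are pairs of integers $(m_1,m_2)$ with $|m_i|\le N-1$. Suppose that the numbers $m_1+\theta m_2$ are different for different weights. Then $\tau(h_2)$ is an integer combination of the spectral projections of $\tau(h)$, so it is regular at $\lambda=0$. By the third equation, $Z$ vanishes at $\lambda=0$ as well, which contradicts $Z\neq0$. So two different weights give the same value of $m_1+\theta m_2$. Hence $\theta$ is a quotient of two integers of absolute value at most $2N-2$. This proves the necessity and the bound.

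Conversely, let $\theta=r/s$. Let $(T,\nu)$ be the irreducible representation of $\s$ with highest weight $(|r|,s)$. Let $v\in T$ be a nonzero vector of weight $(-r,s)$, and let $w\in T^*$ satisfy $w(v)=1$ and vanish on the other weight spaces. Then
\begin{equation}\label{eq:vw}
\nu(h)v=0,\qquad w\,\nu(h)=0,\qquad w\,\nu(x)v=s\,\alpha(x),\quad\forall~x\in\s.
\end{equation}
For $x\in\s$ and $c\in\K$, define an operator on $\K\oplus T\oplus\K$ by
$$\rho_\lambda(x+cz)=\begin{pmatrix}0&w\,\nu(x)&s\big((\lambda+1)c-\alpha(x)-\beta(x)\big)\\0&\nu(\lambda x+Px)&\nu(x)v\\0&0&0\end{pmatrix}.$$
It has degree at most $1$ in $\lambda$. To see that it is a representation, put
$$J=\begin{pmatrix}w/\lambda\\1\\0\end{pmatrix},\qquad\Pi=\begin{pmatrix}0&1&v/\lambda\end{pmatrix},\qquad C=\begin{pmatrix}0&0&1\\0&0&0\\0&0&0\end{pmatrix}.$$
Then $\Pi J=1$, $CJ=0$ and $\Pi C=0$. By \eqref{eq:vw},
$$\rho_\lambda(x+cz)=J\,\nu(\lambda x+Px)\,\Pi+s(\lambda+1)\big(c-\chi(x)\big)\,C.$$
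The first term is a representation of $\q_\lambda$. By \eqref{eq:central}, the second term is a character of $(\g_\theta)_\lambda$ times the matrix $C$, which commutes with the first term. So $\rho_\lambda$ is a representation. Since $\rho_\lambda(z)=s(\lambda+1)C\ne0$, Lemma \ref{lem:center} completes the proof.
\end{proof}

\begin{cor}
In characteristic $0$, the compatible Lie algebras which have a faithful representation do not form a constructible subset of the variety of compatible Lie algebra structures on $\K^7$. Moreover, the dimensions of their smallest faithful representations are unbounded.
\end{cor}
\begin{proof}
The preimage of this subset under the morphism $\theta\mapsto\g_\theta$ is $\mathbb Q$, which is neither finite nor cofinite in $\K$. The second statement follows from the bound in Theorem \ref{thm:theta}.
\end{proof}

\end{document}
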